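# Transport under an obstacle: uniqueness and the hard-congestion limit in any dimension with BV coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amorim, Keimer, Pflug and Rodestock impose a constraint $u\le o(x)$ on a conservation law, without loss of mass, by slowing the flow near the obstacle. They ask whether the resulting limit is unique and independent of the regularization. We prove that it is, in every dimension, for BV obstacles and time-dependent SBV velocity fields with no bound on the divergence. One linear inequality selects the limit among weak solutions. The evolution is an $L^1$ contraction, and the velocities converge strongly unless the field carries an invariant density. For smooth coefficients we also treat nonlinear fluxes. In one dimension we obtain an explicit formula, a sharp rate, and uniqueness of the limit for the nonlocal model.

## 1. Introduction

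Let $\Omega=(0,T)\times\mathbb R^d$. A density $u$ moves with velocity $b(t,x)$ and is slowed by a factor $\theta$ where it touches an obstacle $o(x)$:
$$\partial_tu+\operatorname{div}_x(\theta ub)=0,\qquad 0\le u\le o,\qquad 0\le\theta\le1,\qquad (1-\theta)(o-u)=0. \tag{1}$$
The datum satisfies $u_0\in L^1(\mathbb R^d)$ and $0\le u_0\le o$. A *weak solution* is a pair $(u,\theta)$, with $u\in L^\infty(0,T;L^1)$, that satisfies the constraints a.e. and the Cauchy problem in distributions.

Following [1], one approximates (1) by
$$\partial_tu+\operatorname{div}_x\big(V(o-u)\,u\,b\big)=0. \tag{2}$$
We call $V:[0,\infty)\to[0,1]$ a *brake* if it is $C^3$ and nondecreasing, with $V(0)=0$. Let $\varepsilon(V)$ be the root of $V(h)=1-h$. Brakes converge to the Heaviside function exactly when $\varepsilon(V)\to0$.

### Previous results

* Amorim, Keimer, Pflug and Rodestock [1] treat $d=1$, $b=1$, $o\in W^{6,\infty}$ and one-sided Lipschitz data. Along a subsequence, the density converges strongly and the velocity weakly. They name uniqueness and independence of $V$ as their most important open question, and they propose nonlinear, nonlocal and multidimensional versions. In [2] they prove subsequential convergence for a nonlocal model.
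* Masson, Perthame and Santambrogio [3] study (1) with $o=1$ as a crowd model. For $b\in W^{2,\infty}(\mathbb R^d)$ with nonpositive symmetric gradient and BV data, they prove subsequential convergence, again weak for $\theta$. They also derive entropy inequalities for the limit.
* Fluxes discontinuous in $u$ have been treated when they do not depend on $x$ [4, 5, 6], or depend on it through a change of unknown [7].
* For multidimensional fluxes that are smooth in $u$ and discontinuous in $x$, uniqueness results cover SBV dependence under genuine nonlinearity [8]. Without nondegeneracy, well-posedness is known for locally finite families of $C^2$ interfaces [9].

The flux in (1) is linearly degenerate and discontinuous in $u$. We also allow it to have dense, moving interfaces in $(t,x)$.

### New results

We assume:

**(H)** $o\in BV_{\rm loc}\cap L^\infty(\mathbb R^d)$, $o\ge o_*>0$, $b\in BV_{\rm loc}\cap L^\infty(\mathbb R^{1+d};\mathbb R^d)$, and $\operatorname{div}_xb$ has no Cantor part.

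This covers every bounded SBV field and every bounded BV field with locally integrable divergence. The obstacle may have jumps and a Cantor part.

Weak solutions are not unique. For $d=1$, $o=b=1$ and $u_0=\frac12\mathbf 1_{(-1,0)}$, the mass may translate, or it may pile up behind $x=0$ with $u=1$ and $\theta=0$. We call a weak solution **admissible** if
$$\operatorname{div}_x(\theta\,ob)\le\big(\operatorname{div}_x(ob)\big)_+\quad\text{in }\mathcal D'(\Omega). \tag{A}$$
Related one-sided bounds on the velocity appear in [1, 3].

To determine $\theta$ we use a non-recurrence condition:

**(N)** For a.e. $t$, if $0\le q\in L^1\cap L^\infty(\mathbb R^d)$ and $\operatorname{div}_x(q\,b(t))=0$, then $q\,b(t)=0$.

Condition (N) always holds for $d=1$. It also holds if, for a.e. $t$, some Lipschitz $\Psi$ satisfies $b(t)\cdot\nabla\Psi>0$ a.e. on $\{b(t)\neq0\}$: test the equation for $q$ with $\Psi$. In particular it holds for gradient fields.

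**Theorem 1.** Under (H), every datum has an admissible solution. Its density lies in $C([0,T];L^1)$ and has constant mass. Any two admissible solutions satisfy
$$\int(u-u')_+(t)\,dx\le\int(u_0-u_0')_+\,dx. \tag{3}$$
In particular $u$ is unique. Under (N), the velocity $\theta b$ is unique too.

Condition (N) cannot be omitted. If $o=1$, $u$ is the indicator of a disc and $b$ rotates that disc, then $\theta$ can be any radial function in the disc with values in $[0,1]$.

A *kernel* $\eta$ is a smooth even probability density supported in the unit ball of $\mathbb R^{1+d}$. We write $v^\delta=v*\eta_\delta$.

**Theorem 2.** Assume (H). Let $V_j$ be brakes with $\varepsilon(V_j)\to0$, and let $\delta_j\to0$ at any rate. Put $o_j=o^{\delta_j}$ and $b_j=(ob)^{\delta_j}/o_j$. If $o,b\in W^{2,\infty}$, one may instead take $o_j=o$ and $b_j=b$. Let $u_j$ be the Kružkov solution of (2) for $(V_j,o_j,b_j)$, with data $0\le u_{0,j}\le o_j$ converging to $u_0$ in $L^1$.

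Then the whole sequence $u_j$ converges in $C([0,T];L^1)$ to the admissible density. Under (N), also $V_j(o_j-u_j)\,b_j\to\theta b$ strongly in $L^1_{\rm loc}$.

**Theorem 3.** Let $o\ge o_*>0$ and $F(t,x,u)\in\mathbb R^d$ be $C^3$, bounded with their derivatives for bounded $u$, and let $F(t,x,0)=0$. Suppose $\varepsilon(V_j)\to0$. Then the Kružkov solutions of
$$\partial_tu_j+\operatorname{div}_x\big(V_j(o-u_j)F(t,x,u_j)\big)=0,\qquad u_j(0)=u_0,$$
converge in $L^1(\Omega)$ to a limit independent of the brakes. The limits satisfy (3) for a.e. $t$. If $F(t,x,o(x))$ satisfies (N), the fluxes converge strongly too.

For $d=1$ write $N[u](t,x)=\int_{-\infty}^xu(t,y)\,dy$ and $N_0=N[u_0]$.

**Theorem 4.** Let $d=1$, $o\in W^{2,\infty}$ and $o\ge o_*>0$.

(a) Let $b=1$. Among weak solutions, the admissible one has carried the most mass past every point at every time. It is given by
$$N[u](t,x)=\sup\Big\{N_0(y)-\tau\,o(z)-\int_x^{x\vee z}o\ :\ y\le z,\ \ \tau:=t+y-(x\vee z)\ge0\Big\}. \tag{4}$$
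The solution $u^V$ of (2) satisfies $\|N[u^V]-N[u]\|_\infty\le C\varepsilon(V)$, and this order is optimal.

(b) Let $b=U(\gamma*u)$ in (2), with $U\ge0$ bounded and Lipschitz and $\gamma\in BV(\mathbb R)$. Entropy solutions with values in $[0,o]$ and the same datum satisfy
$$\|N[u^V]-N[u^{V'}]\|_\infty\le C\big(\varepsilon(V)+\varepsilon(V')\big).$$
In particular, the subsequential limits in [2] coincide.

**Method.** Having no BV bound on the densities, we compare two Young measures, following DiPerna [10]. Away from jumps we combine a discrete version of Perthame's kinetic argument [11] with Ambrosio's commutator estimate [12]. At jumps we use adapted entropies, in the spirit of [13, 14], and prove a rearrangement inequality for measure-valued traces. We do not treat a Cantor part in $\operatorname{div}_xb$, nonlinear fluxes with rough coefficients, or systems.

## 2. Preliminaries

Write $X=(t,x)$. The operators $\operatorname{div}$, $\nabla$, $D$ act in space-time, and measures are Radon measures. Subscripts $\pm$ denote positive and negative parts. Superscripts $\pm$ denote one-sided approximate limits, and $[v]=v^+-v^-$. A tilde denotes the value at a Lebesgue point.

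Set
$$B=ob,\qquad c=a_1=(o,B),\qquad a_2=(0,B),\qquad \mu=\operatorname{div}a_1=\operatorname{div}a_2 .$$
Let $J$ be the jump set of $c$, let $\mu_J=\mathbf 1_J\,\mu$, and let $\mu_D=\mu-\mu_J$. By (H) and the product rule, the Cantor part of $\mu$ is $\tilde b\cdot D_x^co$.

We encode $(u,\theta)$ by $w=u/o+1-\theta\in[0,2]$. Put
$$\rho(w)=w\wedge1,\qquad p(w)=(w-1)_+,\qquad g=\rho-p,$$
$$A(c,w)=\rho(w)a_1-p(w)a_2,\qquad Q(c,w,k)=A(c,w\vee k)-A(c,k).$$
Then $u=o\rho$ and $\theta=1-p$, and (1) reads $\operatorname{div}A(c,w)=0$.

We use standard BV theory [15] and three further facts.

**(F1)** (Alberti [16].) The density of $Dc$ with respect to $|Dc|$ has rank one a.e. for the singular part of $|Dc|$.

**(F2)** (Ambrosio–Crippa–Maniglia [17], Ambrosio–De Lellis–Malý [18].) Let $a$ be a bounded $BV_{\rm loc}$ field and $v$ a bounded function such that $\operatorname{div}(va)$ is a measure. Let $\Sigma$ be a countably rectifiable hypersurface with normal $n$. Then $v^+$ exists $\mathcal H^d$-a.e. on $\Sigma\cap\{a^+\cdot n\ne0\}$, and likewise for $v^-$.

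**(F3)** Let $\Phi$ be a bounded field such that $\Phi\cdot n$ has one-sided limits at $X_0$ with respect to the direction $n$. If $\operatorname{div}\Phi\le\omega$, where $\omega\ge0$ has zero $d$-dimensional density at $X_0$, then $[\Phi\cdot n]\le0$. If $\operatorname{div}\Phi$ is a measure and the limits exist a.e. on $\Sigma$, then $\operatorname{div}\Phi=[\Phi\cdot n]\,\mathcal H^d$ on $\Sigma$.

Both parts of (F3) follow by testing on cylinders of radius $r$ and height $\epsilon r$, letting $r\to0$ and then $\epsilon\to0$.

Call a Borel set $G\subset\Omega\setminus J$ *good* if its complement is null for Lebesgue measure and for $|\mu_D|$. The next lemma follows an argument of [18].

**Lemma 5.** If $v$ is bounded and $\operatorname{div}(va_i)$ is a measure for $i=1$ or $2$, then the Lebesgue points of $v$ outside $J$ form a good set.

*Proof.* Only the Cantor part of $\mu$ needs attention. Let $S$ be the set of Lebesgue points of $c$ that are not Lebesgue points of $v$. Let $Z$ be the set where $|\operatorname{div}(va_i)|$ has positive upper $d$-density. It is $\sigma$-finite for $\mathcal H^d$, so $|D^co|(Z)=0$.

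With $\Sigma_r=\mathbb R\times\partial^*\{o>r\}$, the coarea formula gives
$$|\tilde b\cdot D_xo|(S\setminus Z)\le\int dr\int_{\Sigma_r\cap S\setminus Z}|\tilde b\cdot n_r|\,d\mathcal H^d .$$
At a.e. point of $\Sigma_r\cap S$ where $\tilde b\cdot n_r\neq0$, the limits $v^\pm$ exist by (F2), and they differ. By (F3) that point lies in $Z$. So the right side vanishes. ∎

Suppose $h_\delta$ is a continuous function of finitely many mollified bounded functions that have Lebesgue points throughout $G$. Then $h_\delta(X+\delta Z)\to\tilde h(X)$ for $X\in G$, uniformly in $|Z|\le1$. Hence, for a measure $\lambda$ concentrated on $G$,
$$h_\delta\lambda\rightharpoonup\tilde h\lambda,\qquad h_\delta\lambda^\delta\rightharpoonup\tilde h\lambda. \tag{5}$$

**Lemma 6.** Let $G$ be good. For each kernel $\eta$ there is a measure $\Lambda_\eta\ge|\mu_J|$ with the following properties.

(a) Let $|v|\le1$ have Lebesgue points throughout $G$, let $|h_\delta|\le1$ be as above, and put $r_\delta=\operatorname{div}(v^\delta a_i)-(\operatorname{div}(va_i))^\delta$. The measures $h_\delta r_\delta$ are locally bounded, and their weak limits lie between $-\Lambda_\eta$ and $\Lambda_\eta$.

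(b) A measure that is at most $\Lambda_\eta$ for every $\eta$ is at most $C|\mu_J|$.

*Proof.* Write $Da_i=L_i|Dc|$ and set
$$\Lambda_\eta=2\sum_{i=1,2}\Big(\int|\nabla\eta(Z)\cdot L_iZ|\,dZ\Big)\mathbf 1_{G^c}|Dc| .$$
Since $\int\nabla\eta\cdot L_iZ\,dZ=-\operatorname{tr}L_i$, we have $\Lambda_\eta\ge|\mu_J|$.

Write the difference quotients of $a_i$ as averages of $Da_i$. For a test function $\varphi$ this gives $\int\varphi h_\delta r_\delta=\int I_\delta\,d|Dc|$, where
$$I_\delta(X)=\varphi h_\delta v^\delta\operatorname{tr}L_i+\int_0^1\!\!\int(\varphi h_\delta)(X+\tau\delta Z)\,v\big(X-(1-\tau)\delta Z\big)\,\nabla\eta(Z)\cdot L_i(X)Z\,dZ\,d\tau .$$
On $G$ the two terms cancel in the limit. Estimating them directly on $G^c$ proves (a).

On $G^c$, (F1) gives $L_i=\xi_i\otimes n$ with the same $n$ for $i=1,2$. A kernel compressed by a factor $\epsilon$ in the direction $n$ satisfies
$$\int|\nabla\eta\cdot L_iZ|\,dZ\le C(|\operatorname{tr}L_i|+\epsilon).$$
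Taking the pointwise infimum over a countable $C^1$-dense family of kernels proves (b). ∎

## 3. Comparison of Young measures

Let $\nu=(\nu_X)_{X\in\Omega}$ be a measurable family of probability measures on $[0,2]$. Brackets $\langle\cdot\rangle$ denote integration in $w$. Put $M_k=\operatorname{div}\langle Q(c,w,k)\rangle$, so that $M_2=0$. Suppose that

**(E0)** $M_0=\operatorname{div}\langle A\rangle=0$, and every $M_k$ is a measure.

For $k<l$, both in $[0,1]$ or both in $[1,2]$, let $R_{kl}(w)=\min\{1,(w-k)_+/(l-k)\}$. Then
$$Q(c,w,k)-Q(c,w,l)=(l-k)R_{kl}(w)\,a, \tag{6}$$
with $a=a_1$ in the first case and $a=-a_2$ in the second. Constants and ramps $R_{kl}$ with rational endpoints span a dense subspace of $C[0,2]$. By Lemma 5, there is therefore a good set on which every $\langle S\rangle$, $S\in C[0,2]$, has a Lebesgue value $\int S\,d\tilde\nu$.

At a.e. point of $J$, with normal $n=(n_0,n_x)$, put $s^\pm=B^\pm\cdot n_x$ and $\sigma=o^+n_0=o^-n_0$. The last equality holds because $\partial_to=0$. The normal fluxes are $\phi^\pm=\phi_{s^\pm}$, where
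$$\phi_s=(\sigma+s)\rho-sp .$$

Let $\nu^\pm$ be weak limit points of the averages of $\nu$ over shrinking half-balls. By (6) and (F2), the law of $\rho$ has a one-sided approximate limit if $\sigma+s^\pm\ne0$, and the law of $p$ has one if $s^\pm\neq0$. In the remaining cases that law does not enter the normal flux. So all normal fluxes below have one-sided limits, computed from $\nu^\pm$. In particular,
$$\Big[\int\phi\,d\nu\Big]=0. \tag{7}$$

The function $\phi_s$ is piecewise linear, with values $0,\sigma+s,\sigma$ at $w=0,1,2$. Call $\alpha\notin\{0,\sigma\}$ a *regular level* if it is interior to the ranges of both $\phi^\pm$. For $s$ near the segment joining $s^-$ and $s^+$, the equation $\phi_s(k)=\alpha$ then has one root if $\alpha$ lies between $0$ and $\sigma$, and two roots otherwise. A root in $[0,1]$ equals $\alpha/(\sigma+s)$, and a root in $[1,2]$ equals $2-(\alpha-\sigma)/s$. The roots thus form locally Lipschitz branches $k(s,\alpha)$.

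We call $\nu$ a *generalized solution* with datum $u_0$ if it satisfies (E0) and the following conditions.

**(E1)** For a constant $C$ and a dense set of $k\in(0,2)$,
$$M_k\le-g(k)\,\tilde\nu((k,2])\,\mu_D+C|\mu_J| .$$

**(E2)** At a.e. point of $J$, for every regular level $\alpha$ and every branch, with $k^\pm=k(s^\pm,\alpha)$,
$$\Big[\int_{\{w>k\}}(\phi-\alpha)\,d\nu\Big]\le0 .$$

**(E3)** $\langle\rho\rangle\in L^\infty(0,T;L^1)$, and $\frac1\tau\int_0^\tau\langle|o\rho-u_0|\rangle\,dt\to0$ in $L^1_{\rm loc}(\mathbb R^d)$ as $\tau\to0$.

Condition (E2) does not depend on the orientation of $n$.

**Proposition 7.** For generalized solutions $\nu,\nu'$, the field
$$K=\iint A(c,w\wedge w')\,d\nu(w)\,d\nu'(w')$$
satisfies $\operatorname{div}K\ge0$.

### Proof, part 1: $\operatorname{div}K\ge-C|\mu_J|$

Let $Y$ be the Heaviside function with $Y(0)=\frac12$. Approach any $k\in(0,2)$ from both sides in (E1) and average. This gives
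$$M_k\le-g(k)\Big(\int Y(w-k)\,d\tilde\nu\Big)\mu_D+C|\mu_J|. \tag{8}$$

For an integer $N$ put $k_i=i/N$, $g_i=g(k_i)$ and $R_i=R_{k_{i-1}k_i}$. Let $\mathbf e_i=a_1$ for $i\le N$ and $\mathbf e_i=-a_2$ for $i>N$. We have $R_i(w\wedge w')=R_i(w)R_i(w')$ for all but at most one $i$. Therefore
$$K_N=\frac1N\sum_{i=1}^{2N}\mathbf e_i\langle R_i\rangle\langle R_i\rangle'\longrightarrow K\quad\text{uniformly}.$$

Let $y_i=\langle R_i\rangle^\delta$, and define $y_i'$ likewise. By (6), $\frac1N\operatorname{div}(\mathbf e_i\langle R_i\rangle)=M_{k_{i-1}}-M_{k_i}$. The product rule and summation by parts give
$$\begin{aligned}\operatorname{div}\frac1N\sum_i\mathbf e_iy_iy_i'={}&-\sum_{i=1}^{2N-1}\Big((y_i'-y_{i+1}')M_{k_i}^\delta+(y_i-y_{i+1})(M'_{k_i})^\delta\Big)\\&-\sum_{i=1}^{2N}(g_i-g_{i-1})y_iy_i'\,\mu+\frac1N\sum_{i=1}^{2N}(y_i'r_i+y_ir_i'),\end{aligned}$$
where $r_i,r_i'$ are commutators as in Lemma 6.

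The differences $y_i-y_{i+1}$ are nonnegative with sum at most one, so we may insert (8). Let $\delta\to0$, and use (5) and Lemma 6 on a common good set. We obtain
$$\operatorname{div}K_N\ge\Big(\iint \mathcal E_N\,d\tilde\nu\,d\tilde\nu'\Big)\mu_D-C|\mu_J|, \tag{9}$$
with $C$ independent of $N$. Here, with the hat functions $\Delta_i=R_i-R_{i+1}$,
$$\mathcal E_N(w,w')=\sum_{i=1}^{2N-1}g_i\big(\Delta_i(w')Y(w-k_i)+\Delta_i(w)Y(w'-k_i)\big)-g(w\wedge w')+O(1/N).$$

The functions $\mathcal E_N$ are uniformly bounded, and they tend to zero when $w\ne w'$. On the diagonal,
$$\mathcal E_N(w,w)=g(w)\,\mathrm{saw}(Nw)+O(1/N),$$
where $\mathrm{saw}(r)=1-2(r-\lfloor r\rfloor)$ off the integers and $\mathrm{saw}=0$ on them. The Cesàro means of $\mathrm{saw}(Nw)$ tend to zero for every $w$. This follows from equidistribution if $w$ is irrational, and from oddness and periodicity if $w$ is rational. Taking Cesàro means in (9) and using dominated convergence proves part 1.

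### Proof, part 2: $[K\cdot n]\ge0$ a.e. on $J$

By (F3) and part 1, this will finish the proof. Put $\ell=\min(0,\sigma)$.

*Orientation.* We first arrange that $\phi^\pm\ge\ell$ a.e. for $\nu^\pm$ and $\nu'^\pm$.

Suppose $\sigma=0$. If $s^-s^+>0$, orient $n$ so that $s^\pm>0$. If $s^-s^+\le0$, then (7) forces $\phi^\pm=0$ a.e., so $[K\cdot n]=0$ and we are done.

Suppose $\sigma\ne0$, and orient $n$ so that $\sigma>0$. For $0<\alpha<\sigma$, (E2) and (7) give
$$\Big[\int(\phi-\alpha)_+d\nu\Big]=\Big[\int(\alpha-\phi)_+d\nu\Big]\le0,$$
and likewise for $\nu'$. One of the bounds $\phi^-\ge0$ and $\phi^-\le\sigma$ holds on all of $[0,2]$. Letting $\alpha\to0$ or $\alpha\to\sigma$ shows that $\phi^+$ obeys the same bound a.e. In the second case, reverse $n$.

*Reduction to monotone functions.* Let $m^\pm=\max\phi^\pm$ and $m=\min(m^-,m^+)>\ell$. For $\ell<\alpha<m^\pm$, the set $I^\pm_\alpha=\{\phi^\pm>\alpha\}$ is an interval. Let $e_1^\pm(\alpha)$ be the $\nu^\pm$-mass to its right, and let $f_1^\pm(\alpha)=e_1^\pm(\alpha)+\nu^\pm(I_\alpha^\pm)$. Define $e_2^\pm,f_2^\pm$ from $\nu'$ in the same way.

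Each $e_i^\pm$ is nondecreasing, each $f_i^\pm$ is nonincreasing, and $e_i^\pm\le f_i^\pm$. The layer-cake formula gives
$$\int\phi^\pm d\nu^\pm=\ell+\int_\ell^{m^\pm}(f_1^\pm-e_1^\pm),\qquad (K\cdot n)^\pm=\ell+\int_\ell^{m^\pm}(f_1^\pm f_2^\pm-e_1^\pm e_2^\pm).$$
Moreover,
$$\int_\ell^\alpha[e_i]\ge0,\qquad\int_\ell^\alpha[f_i]\ge0\qquad(\ell\le\alpha\le m). \tag{10}$$

It suffices to check (10) for $\alpha\in(\ell,m)\setminus\{0,\sigma\}$, which is a regular level. If $\alpha>\sigma$, the right endpoint $k$ of $I_\alpha$ is a root, and on each side
$$\int_\ell^\alpha e_1=\int_{\{w>k\}}(\alpha-\phi)\,d\nu .$$
So (E2) applies. If $\alpha<\sigma$, then $e_1=0$ on $(\ell,\alpha)$.

Similarly, if $\alpha>0$, the left endpoint $k$ is a root and $\int_\ell^\alpha(1-f_1)=\int_{\{w<k\}}(\alpha-\phi)\,d\nu$. So (E2) and (7) apply. If $\alpha<0$, then $f_1=1$ on $(\ell,\alpha)$. This proves (10).

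The substitution $(f_i^\pm,e_i^\pm,m^\pm)\mapsto(1-e_i^\mp,1-f_i^\mp,m^\mp)$ preserves the monotonicity and ordering, (7), (10), and the value of $[K\cdot n]$. So we may assume $m=m^-$. Put
$$F_i=\int_\ell^m[f_i]\ge0,\qquad E_i=\int_\ell^m[e_i],\qquad T_i=\int_m^{m^+}(f_i^+-e_i^+).$$
Then (7) says $E_i=F_i+T_i$. With values at $m$ understood as left limits, set
$$\beta_1=e_1^+(m),\qquad\beta_2=\min\{e_2^+(m),e_2^-(m)\}.$$
We prove the three inequalities
$$\int_\ell^m[f_1f_2]\ge\beta_1F_2+\beta_2F_1, \tag{11}$$
$$\int_m^{m^+}(f_1^+f_2^+-e_1^+e_2^+)\ge\beta_1T_2+\beta_2T_1, \tag{12}$$
$$\int_\ell^m[e_1e_2]\le\beta_1E_2+\beta_2E_1. \tag{13}$$
Together they give $[K\cdot n]\ge0$.

*Proof of (11)–(13).* We use Abel's inequality: if $h$ is bounded and nonincreasing, and $\int_\ell^\alpha\psi\ge0$ for all $\alpha\le m$, then
$$\int_\ell^mh\psi\ge h(m)\int_\ell^m\psi .$$

For (11), apply it to both terms of $[f_1f_2]=f_1^+[f_2]+f_2^-[f_1]$, and note that $f_1^+(m)\ge\beta_1$ and $f_2^-(m)\ge\beta_2$.

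For (12), write the integrand as $f_1^+(f_2^+-e_2^+)+e_2^+(f_1^+-e_1^+)$. On $(m,m^+)$ we have $f_1^+\ge e_1^+\ge\beta_1$ and $e_2^+\ge\beta_2$.

If $\beta_2=e_2^-(m)$, then (13) follows from $[e_1e_2]=e_1^+[e_2]+e_2^-[e_1]$ and Abel's inequality with $h=-e_1^+$ and $h=-e_2^-$.

Otherwise $\beta_2=e_2^+(m)$. The functions $v_i^\pm=\beta_i-e_i^\pm$ are nonincreasing, $v_i^+\ge0$, and
$$[e_1e_2]=[v_1v_2]+\beta_1[e_2]+\beta_2[e_1].$$
Let $P^\pm(\alpha)=\int_\ell^\alpha v_2^\pm$. Then $P^+$ is nondecreasing, $P^-$ is concave, and $P^+\le P^-$ by (10). Hence $\hat P=\min\{P^-,P^-(m)\}$ is concave and nondecreasing, with
$$P^+\le\hat P\le P^-,\qquad \hat P(m)=P^-(m).$$
Its derivative $\hat v$ is nonnegative and nonincreasing. Abel's inequality with $h=v_1^+$, $\hat v$, $v_1^-$ in turn gives
$$\int_\ell^m v_1^+v_2^+\le\int_\ell^m v_1^+\hat v\le\int_\ell^m v_1^-\hat v\le\int_\ell^m v_1^-v_2^- .$$
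This proves (13), and with it the proposition. ∎

**Corollary 8.** For generalized solutions $\nu,\nu'$ and a.e. $t$,
$$\int\!\!\iint o\,\big(\rho(w)-\rho(w')\big)_+\,d\nu\,d\nu'\,dx\le\int(u_0-u_0')_+\,dx .$$
If $u_0=u_0'$, the laws of $\rho$ under $\nu$ and $\nu'$ are a.e. the same Dirac mass. Under (N), the same holds for $p$ on $\{b\ne0\}$.

*Proof.* Proposition 7 and (E0) give
$$\operatorname{div}\iint\Big(\big(\rho(w)-\rho(w')\big)_+a_1-\big(p(w)-p(w')\big)_+a_2\Big)d\nu\,d\nu'\le0 .$$
The field is integrable because $p\le\rho$. A cutoff in $x$ and (E3) give the inequality, and hence the statement on $\rho$.

For equal data it follows that $q=\iint(p(w)-p(w'))_+\,d\nu\,d\nu'$ satisfies $\operatorname{div}_x(oqb)\ge0$ for a.e. $t$. A nonnegative divergence of an integrable field vanishes, so (N) gives $qb=0$. Now exchange $\nu$ and $\nu'$. ∎

## 4. Admissible solutions are generalized solutions

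Let $(u,\theta)$ be admissible and let $\nu_X=\delta_{w(X)}$. By (1) and (A),
$$\lambda:=\operatorname{div}(\rho a_1)=\operatorname{div}(pa_2)\ge-\mu_- .$$
So $\lambda$ is a measure. By Lemma 5, the Lebesgue points of $w$ outside $J$ form a good set $G$.

**(E0) and (E1).** Let $(v,a)$ be $(\rho,a_1)$ or $(p,a_2)$, and let $S\in C^1[0,1]$ with $0\le S,S'\le1$. Then
$$\operatorname{div}(S(v^\delta)a)=S'(v^\delta)(\lambda^\delta+r_\delta)+\big(S(v^\delta)-v^\delta S'(v^\delta)\big)\mu .$$
Since $\lambda\ge-|\mu_J|$ on $G^c$, (5) and Lemma 6 give
$$-C|\mu_J|\le\operatorname{div}(S(v)a)-\mathbf 1_G\Big(S'(\tilde v)\lambda+\big(S(\tilde v)-\tilde vS'(\tilde v)\big)\mu\Big)\le\mathbf 1_{G^c}\lambda+C|\mu_J|. \tag{14}$$

Let $S\to(\cdot-\kappa)_+$, with $S'$ tending pointwise either to $\mathbf 1_{(\kappa,1]}$ or to $\mathbf 1_{[\kappa,1]}$. Inequality (14) persists, and on $G$ it says
$$\operatorname{div}((v-\kappa)_+a)=\mathbf 1_{\{\tilde v>\kappa\}}(\lambda-\kappa\mu)=\mathbf 1_{\{\tilde v\ge\kappa\}}(\lambda-\kappa\mu).$$
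Taking $(v,\kappa)=(p,0)$ shows that $\lambda=0$ on $G\cap\{\tilde w\le1\}$. Taking $(v,\kappa)=(\rho,1)$ shows that $\lambda=\mu$ on $G\cap\{\tilde w\ge1\}$.

Now $M_k=\operatorname{div}((\rho-k)_+a_1)-\lambda$ for $k<1$, and $M_k=-\operatorname{div}((p-k+1)_+a_2)$ for $k\ge1$. In both cases $M_k$ is a measure equal to $-g(k)\mathbf 1_{\{\tilde w>k\}}\mu$ on $G$. By (14) it is at most $C|\mu_J|$ on $G^c$.

**(E2).** By (F2) and (7), each of $\nu^\pm$ is supported on a point or an interval where $\phi^\pm$ is constant, with a common value $y$. Choose $w^\pm$ in these supports. We must show that $[\mathbf 1_{\{w>k\}}](y-\alpha)\le0$, and we may assume $y\neq\alpha$.

If $\alpha$ lies between $0$ and $\sigma$, the indicator is determined by the sign of $y-\alpha$, so it does not jump. Otherwise, orient $n$ so that
$$\max(0,\sigma)<\alpha<\sigma+\min(s^-,s^+).$$
If $y>\alpha$, both states lie between the two roots, and again there is no jump. If $y<\alpha$, the inequality can fail only when $w^->1>w^+$. In that case
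$$[s\theta]=s^+-(y-\sigma)>s^+-\min(s^-,s^+)=[s]_+ .$$
This contradicts (A) on $J$.

**(E3).** The field $pa_2$ has no time component. Testing $\lambda+\mu_-\ge0$ with products of cutoffs therefore shows that $\lambda$ is finite on bounded subsets of $\Omega$. Extend $\rho$ by zero to $t<0$. Then $\operatorname{div}(\rho a_1)$ is $\lambda$ plus the measure $u_0\,dx$ on $\{t=0\}$.

Since $o>0$, (F2) and (F3) show that $u$ has the one-sided limit $u_0$ a.e. on $\{t=0\}$. This gives (E3). The same argument at any $t\in(0,T]$ gives, for the weakly continuous representative of $u$,
$$\frac1\tau\int_{t-\tau}^t|u(s)-u(t)|\,ds\to0\quad\text{in }L^1_{\rm loc}. \tag{15}$$

Corollary 8 now proves the uniqueness statements of Theorem 1, and (3) for a.e. $t$.

## 5. The singular limit

Write $\varepsilon_j=\varepsilon(V_j)$, $\eta_j=\eta_{\delta_j}$, $c_j=c*\eta_j$ and $\theta_j=V_j(o_j-u_j)$. For unmollified coefficients, read $\eta_j$ as a Dirac mass. Since $0$ and $o_j$ are solutions, $0\le u_j\le o_j$.

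Let $H(z)=(z-1)_+$, and let $H_j$ be the inverse of $h\mapsto h+V_j(h)$. The difference $H_j-H$ is nonnegative, increases from $0$ to $\varepsilon_j$ on $[0,1]$, and is nonincreasing afterwards. So
$$\|H_j-H\|_\infty\le\varepsilon_j,\qquad\|H_j'-H'\|_{L^1}\le2\varepsilon_j. \tag{16}$$

The map $w\mapsto z(o,w)=o(1-\rho(w))+1-p(w)$ is decreasing and bi-Lipschitz from $[0,2]$ onto $[0,o+1]$. With $z=z(o,w)$, put
$$A_j(c,w)=\big(o-H_j(z)\big)\big(1,\ (z-H_j(z))B/o\big),$$
and define $Q_j$ from $A_j$ as before. Replacing $H_j$ by $H$ gives back $A$.

Define $w_j$ by $z(o_j,w_j)=o_j-u_j+\theta_j$. Then
$$A_j(c_j,w_j)=(u_j,\theta_ju_jb_j),\qquad|u_j-o_j\rho(w_j)|\le\varepsilon_j,\qquad|\theta_j-1+p(w_j)|\le\varepsilon_j .$$
Let $\nu$ be the Young measure of a subsequence of $w_j$. We show that it is a generalized solution.

**Step 1: approximate entropy inequalities.** Let $\kappa_\alpha(c)\in[0,2]$ be Lipschitz in $(\alpha,c)$, for $\alpha$ in a bounded interval, with $|\kappa_\alpha-\kappa_{\alpha'}|\ge|\alpha-\alpha'|/C$. By doubling of variables [19], Kružkov's inequality holds against any Lipschitz function, with the residual of that function as a source. Thus, for a.e. $\alpha$,
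$$\operatorname{div}Q_j\big(c_j,w_j,\kappa_\alpha(c_j)\big)\le-\mathbf 1_{\{w_j>\kappa_\alpha(c_j)\}}\operatorname{div}A\big(c_j,\kappa_\alpha(c_j)\big)+r_{j,\alpha}. \tag{17}$$
The error comes from replacing $A_j$ by $A$ on the right. With $z=z(o_j,\kappa_\alpha(c_j))$, it satisfies
$$|r_{j,\alpha}|\le C\big(\varepsilon_j+|H_j'-H'|(z)\big)|\nabla c_j| .$$
By (16), $\int|r_{j,\alpha}|\,d\alpha\le C\varepsilon_j|\nabla c_j|$, which tends to zero in $L^1$ on bounded sets. So for each $\alpha$ we can choose $\alpha_j\to\alpha$ with $r_{j,\alpha_j}\to0$ in $L^1_{\rm loc}$.

**Step 2: (E0).** Clearly $M_0=0$. Taking $\kappa_\alpha=\alpha$ gives, for each $k$, a sequence $k_j\to k$ with
$$\operatorname{div}Q_j(c_j,w_j,k_j)\le-\mathbf 1_{\{w_j>k_j\}}\,g(k_j)\,\mu*\eta_j+r_{j,k_j}. \tag{18}$$
Hence the left sides are locally bounded measures, and $M_k\le\mu_-$.

**Step 3: (E1).** Fix a ramp $R=R_{kl}$, and put $v_j=R(w_j)$ and $v=\langle R\rangle$. We claim that
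$$v_j*\eta_j\rightharpoonup\tilde v\quad\text{weakly* in }L^\infty_{\rm loc}(|\mu_D|). \tag{19}$$
This is clear for the absolutely continuous part. For the Cantor part, let $\hat v$ be a weak* limit point of $v_j*\eta_j$ in $L^\infty(|Do|)$.

Let $a$ be as in (6). By Step 2, there are fields $\Phi_j$ that differ from $v_j\,(a*\eta_j)-va$ by a uniformly vanishing error and whose divergences are locally bounded measures. In particular $\Phi_j\rightharpoonup0$, and we may assume $|\operatorname{div}\Phi_j|\rightharpoonup\Lambda$. For $\xi>0$,
$$i\xi\,e^{i\xi o_j}\Phi_j\cdot\nabla o_j=\operatorname{div}(e^{i\xi o_j}\Phi_j)-e^{i\xi o_j}\operatorname{div}\Phi_j .$$
The first term on the right tends to zero in distributions. So any weak limit $\omega_\xi$ of $e^{i\xi o_j}\Phi_j\cdot\nabla o_j$ satisfies $|\omega_\xi|\le\Lambda/\xi$.

On the other hand,
$$\int\varphi\,e^{i\xi o_j}\Phi_j\cdot\nabla o_j\,dX=\int\big((\varphi\,e^{i\xi o_j}\Phi_j)*\eta_j\big)\cdot dDo .$$
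At common Lebesgue points of $c$ and $v$, the last integrand differs from $\varphi\,e^{i\xi\tilde o}(v_j*\eta_j-\tilde v)\tilde a$ by a quantity tending to zero. It is bounded elsewhere. On the set of these Lebesgue points we therefore have
$$|\omega_\xi|=|\hat v-\tilde v|\,|\tilde B\cdot D_xo| .$$
Letting $\xi\to\infty$ gives $\hat v=\tilde v$ a.e. for $|\tilde b\cdot D_x^co|$. This proves (19).

For all but countably many $k$, we have $\tilde\nu(\{k\})=0$ a.e. for $|\mu_D|$. For these $k$, squeeze $\mathbf 1_{\{w_j>k_j\}}$ between ramps. Then (18) and (19) give (E1).

**Step 4: (E2).** Take $X_0\in J$ such that $\mathbf 1_{J^c}|Dc|$ has zero $d$-density and $\mathbf 1_J|Dc|$ has finite $d$-density there. Require also that $X_0$ be a Lebesgue point of $(c^+,c^-,n)$ for $\mathbf 1_J|Dc|$. Almost every point of $J$ qualifies. Freeze $n,\sigma,s^\pm$ at $X_0$.

Given a regular level and a branch $k$, let $\Pi$ be the projection onto a small closed neighbourhood of the segment joining $s^-$ and $s^+$. For $\alpha$ near that level, set
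$$\kappa_\alpha(c)=k\big(\Pi(B\cdot n_x),\alpha\big).$$
Step 1 applies, since $\phi_s$ is Lipschitz. By construction,
$$A(c,\kappa_\alpha)\cdot n=\alpha+(n_0o-\sigma)\rho(\kappa_\alpha)+\big(B\cdot n_x-\Pi(B\cdot n_x)\big)g(\kappa_\alpha).$$

Let $\psi$ be the distance to the segment joining $c^-(X_0)$ and $c^+(X_0)$, and let $\perp$ denote the directions orthogonal to $n$. Then
$$|\operatorname{div}A(c_j,\kappa_\alpha(c_j))|\le C\big(|\nabla_\perp c_j|+|n_0||\nabla o_j|+\psi(c_j)|\nabla c_j|\big).$$
Since $\psi$ is convex, every weak limit of the right side is at most
$$\omega=C\big(|D_\perp c|+|n_0||Do|+\max\{\psi(c^+),\psi(c^-)\}\,|Dc|\big),$$
where $c^\pm=\tilde c$ off $J$.

By the choice of $X_0$, and because $n_0[o]=0$ there, $\omega$ has zero $d$-density at $X_0$. Passing to the limit in (17) gives $\operatorname{div}\langle Q(c,w,\kappa_\alpha(c))\rangle\le\omega$. Now (F3) yields (E2).

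**Step 5: (E3).** Integrate (17), with $\kappa_\alpha=\alpha$, over $\alpha\in(0,1)$, and use $\int_0^1(u-\alpha o)_+\,d\alpha=u^2/(2o)$. For $0\le\chi\in C_c^1(\mathbb R^d)$ and $0\le s\le t\le T$ we obtain
$$\int\chi\,\frac{u_j(t)^2}{o_j}\,dx\le\int\chi\,\frac{u_j(s)^2}{o_j}\,dx+\zeta(t-s)+\zeta_j . \tag{20}$$
Here $\zeta_j\to0$, and $\zeta(\tau)\to0$ as $\tau\to0$ because $|\mu|$ charges no hyperplane $\{t=\text{const}\}$.

By the equation, the maps $t\mapsto u_j(t)$ are weakly equicontinuous. So $\langle o\rho\rangle(t)\rightharpoonup u_0$ as $t\to0$. Expanding $\int\chi\,\langle(o\rho-u_0)^2\rangle/o\,dx$ and using (20) with $s=0$ gives the limit in (E3). The integrability in (E3) follows from conservation of mass for $u_j$.

**Conclusion of Theorems 1 and 2.** By Corollary 8, the law of $\rho$ is a Dirac mass independent of the subsequence. So $u_j\to u=o\langle\rho\rangle$ in $L^1_{\rm loc}$. With $\theta=1-\langle p\rangle$, the pair $(u,\theta)$ solves (1), and $M_1\le\mu_-$ is exactly (A). Under (N), Corollary 8 also gives $\theta_jb_j\to\theta b$ in $L^1_{\rm loc}$. Mass is conserved because the flux is integrable.

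Finally let $t_j\to t$, so that $u_j(t_j)\rightharpoonup u(t)$. Average (20) over times $s$ just below $t$ and use (15); if $t=0$, take $s=0$. This gives
$$\limsup_j\int\chi\,u_j(t_j)^2/o\,dx\le\int\chi\,u(t)^2/o\,dx .$$
So $u_j(t_j)\to u(t)$ in $L^1_{\rm loc}$, and in $L^1$ by convergence of the masses. Hence $u\in C([0,T];L^1)$ and the convergence is uniform in time. ∎

## 6. Proof of Theorem 3

For smooth coefficients it is enough to parametrize the flux graph, in the spirit of [4, 5], and double the variables. Put
$$\mathcal A(X,z)=\big(o-H(z),\ (z-H(z))F(X,o-H(z))\big),\qquad\mathcal D=\operatorname{div}_X\mathcal A,$$
$$\mathcal Q(X,z,z')=\mathbf 1_{\{z<z'\}}\big(\mathcal A(X,z)-\mathcal A(X,z')\big).$$
Let $\nu$ be a Young measure of $z_j=o-u_j+V_j(o-u_j)$. Replacing $H$ by $H_j$ changes $\mathcal A$ and $\mathcal D$ by $O(\varepsilon_j)$. So $\operatorname{div}\langle\mathcal A\rangle=0$, and Kružkov's inequality against $o-H_j(k)$ gives
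$$\operatorname{div}\langle\mathcal Q(X,z,k)\rangle\le-\nu(z<k)\,\mathcal D(X,k).$$
This holds first for all but countably many $k$. By one-sided limits it holds for all $k\ge0$, and also with $\nu(z\le k)$. Using the equation, we deduce
$$\operatorname{div}\langle\mathcal Q(X,k,z)\rangle\le\nu(z>k)\,\mathcal D(X,k).$$
The initial datum is attained as in Step 5, by integrating over $1<k<1+\sup o$.

Take two such measures $\nu,\nu'$. Test the first inequality for $\nu_X$ and the second for $\nu'_{X'}$ with $\varphi(X)\eta_\delta(X-X')$, where $\varphi\ge0$. The error term is the integral of $\varphi(X)$ times the $\nu_X\otimes\nu'_{X'}$-average of
$$\big(\mathcal Q(X,z,z')-\mathcal Q(X',z,z')\big)\cdot\nabla\eta_\delta+\mathbf 1_{\{z<z'\}}\big(\mathcal D(X',z)-\mathcal D(X,z')\big)\eta_\delta .$$

Put $X'=X-\delta Z$ and $L=\nabla_X\mathcal Q(X,z,z')$, which is continuous in all its arguments. Up to $O(\delta)$, the integrand in $Z$ is $\nabla\eta(Z)\cdot LZ+\eta(Z)\operatorname{tr}L$. By continuity of translations we may replace $\nu'_{X-\delta Z}$ by $\nu'_X$ in the limit, and then the $Z$-integral vanishes. Hence
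$$\operatorname{div}\iint\mathcal Q\,d\nu\,d\nu'\le0 .$$
The time component of $\mathcal Q$ is $(u-u')_+$, and $|\mathcal Q|\le C(u+u')$. When $u=u'$, its spatial part is $-(\theta'-\theta)_+F(X,o)$. The argument of Corollary 8, together with conservation of mass, finishes the proof. ∎

## 7. Proof of Theorem 4

We may assume $\varepsilon=\varepsilon(V)\le o_*/2$.

**Lemma 9.** Let $b\ge0$ be bounded and Lipschitz, let $0\le u\le o$ be an entropy solution of (2), and let $N=N[u]$. Let $P$ be bounded and Lipschitz, with
$$P(0)=N_0,\qquad P_x\le o,\qquad P_t+bP_x\ge-e(t),$$
where $e\ge0$ is integrable. Then $N\le P+\int_0^te+C\varepsilon$. The constant depends only on $T$, $o_*$ and the suprema of $|P|$, $b$ and $o$.

*Proof.* Put $\theta=V(o-u)$, $k=o-\varepsilon$ and
$$W=N-(1-2\varepsilon/o_*)P,\qquad y=\varepsilon+(u-k)_+,\qquad\pi=\mathbf 1_{\{u>k\}}\,b\,\big(u(1-\theta)-\varepsilon k\big).$$
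Since $V(\varepsilon)=1-\varepsilon$, we have $\pi\ge0$ and
$$W_t+bW_x\le e+C\varepsilon+\pi,\qquad W_x\ge y\ \text{ on }\{u>k\}.$$
Kružkov's inequality against $k$ gives $y_t+(by-\pi)_x\le C_0$. Test it with $S=\exp(LW-|x|)$:
$$\frac d{dt}\int yS\le C_1\int yS+L\int\big(y(W_t+bW_x)-\pi W_x\big)S\le\big(C_1+L(e+C\varepsilon)\big)\int yS .$$
Here $C_1$ does not depend on $L$. Apply Gronwall's lemma, take $L$-th roots and let $L\to\infty$. This gives
$$\sup W(t)\le\sup W(0)+\int_0^t(e+C\varepsilon),$$
which implies the claim. ∎

**Part (b).** The velocity $b=U(\gamma*u^V)$ is Lipschitz, because $\gamma*u^V=D\gamma*N[u^V]$. Lemma 9 applies to $P=N[u^{V'}]$ with
$$e(t)=\|o\|_\infty\operatorname{Lip}(U)\,|D\gamma|(\mathbb R)\,\big\|N[u^V](t)-N[u^{V'}](t)\big\|_\infty .$$
Exchange $V$ and $V'$ and use Gronwall's lemma.

**Part (a).** The rate follows from (b) with $U=1$ and Theorem 2. To see that it is optimal, take $o=1$ and $u_0=\mathbf 1_{(-1,0)}$. The limit flux through $x=0$ equals $1$ for $t<1$, whereas $V(h)(1-h)\le1-\varepsilon(V)$ for all $h\in[0,1]$. So the error at $(t,0)$ is at least $t\,\varepsilon(V)$.

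The primitive of every weak solution is a bounded Lipschitz function $P$ with
$$P(0)=N_0,\qquad P_x\le o,\qquad P_t+P_x\ge0. \tag{21}$$
By Lemma 9 and Theorem 2, the admissible $N$ is the least such function. The mass that has passed $x$ is $N_0(x)-N(t,x)$, so this is the maximality statement.

For (4) we use a path formula of the kind introduced for traffic by Daganzo [20]. Consider polygonal paths from $(0,y)$ to $(t,x)$ with directions $(1,1)$, $(1,0)$ and $(0,-1)$. Let $P(t,x)$ be the supremum of $N_0(y)-\int o\,(dt-dx)$ over $y$ and these paths. Concatenating paths shows that $P$ satisfies the two inequalities in (21) in integrated form. Since $N$ satisfies (21), we have $0\le P\le N$.

Each term in (4) is attained by a path: move from $y$ to $z$, wait for a time $\tau$, then move to $x$. Conversely, given a path, let $z$ minimize $o$ on its spatial range, and put $\tau=t+(y\wedge z)-(x\vee z)\ge0$. Splitting $o=o(z)+(o-o(z))$ gives
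$$\int o\,(dt-dx)\ge\tau\,o(z)+\int_x^{x\vee z}o+\int_{y\wedge z}^yo .$$
Since $N_0(y)-\int_{y\wedge z}^yo\le N_0(y\wedge z)$, the function $P$ equals the right side of (4). In particular $P(0)=N_0$.

Finally, write $z=x-t+r$ and $\tau=\vartheta\min(t,r)$, with $r\ge0$ and $\vartheta\in[0,1]$. This exhibits $P$ as a supremum of uniformly Lipschitz functions. So $P$ is Lipschitz and satisfies (21). Minimality gives $N\le P$, and (4) follows. ∎
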